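\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\prt}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\Large\bf The complete set of PDE for gap probabilities\\ of a chain of coupled Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomial partial differential equations (PDE) in the spectral endpoints which the joint gap probability of a chain of coupled GUE matrices satisfies uniformly in the matrix size. The numbers of matrices and of endpoints are arbitrary. Every such equation, of any order, is shown to follow from one explicit third-order system of coupled Painlev\'e IV type.

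This allows us to count the independent equations. For the largest eigenvalues of $m$ matrices there are exactly $m(m^2+5)/6$ of third order and none of lower order. For $m=2$ this gives three, where four had been claimed. For two matrices with $N_1$ and $N_2$ endpoints, a second-order PDE exists if and only if $(N_1-N_2)^2>N_1+N_2$.

When the derivative in the coupling is also allowed, the joint distribution of the largest eigenvalues of two matrices satisfies an explicit second-order PDE. This is one order below the Adler--van Moerbeke equation, and it cannot be lowered further.
\end{abstract}

\section{Introduction}

Let the entries of an $n\times n$ Hermitian matrix perform stationary Ornstein--Uhlenbeck motions. This is the Gaussian Dyson process~\cite{Dy}. Its values $M_1,\dots,M_m$ at times $t_1<\dots<t_m$ form a chain of coupled Gaussian matrices, with density proportional to
\begin{equation}\label{chain}
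\exp\Big(-\frac12\mathrm{Tr}M_1^2\Big)\prod_{k=1}^{m-1}\exp\Big(-\frac{\mathrm{Tr}(M_{k+1}-c_kM_k)^2}{2(1-c_k^2)}\Big),\qquad c_k=e^{t_k-t_{k+1}}.
\end{equation}
Let $J_k$ be a finite union of intervals with $N_k\ge1$ distinct finite endpoints, and put $N=\sum N_k$. We study the probability $\PP$ that the spectrum of $M_k$ lies in $J_k$ for every $k$, as a function of the $N$ endpoints.

For $N=1$ it is governed by Painlev\'e IV~\cite{TW1}. For two matrices Adler and van Moerbeke~\cite{AvM1,AvM2} found a third-order PDE in the endpoints and the coupling, and Wang~\cite{Wa} gave a PDE for longer chains. Tracy and Widom~\cite{TW2} derived systems with auxiliary matrix unknowns from the extended Hermite kernel. For the Airy and Pearcey limits there is also a Riemann--Hilbert description~\cite{BC}.

The closest work to ours is that of Rumanov. For the largest eigenvalues of two matrices ($m=N=2$), the main corollary of~\cite{R1} gives third-order PDE of Painlev\'e IV type in the endpoints alone. They are reduced there to four equations, which are presented as a complete independent set. One matrix with several endpoints is treated in~\cite{R2}, where a second-order PDE is found and the general problem of counting the independent equations is raised. These derivations produce equations. They do not prove that the probability satisfies no others.

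Here we prove this, for all $m$ and $N$. The statement needs some care, because each fixed $n$ does have additional equations. We show that their order or degree must grow with $n$. The main step is an algebraic independence theorem, which we reduce to a property of Hermite polynomials.

Several ingredients are known. The rule for differentiating a resolvent in an endpoint is that of~\cite{TW1,TW2}. It has the form of the classical Darboux system, and equations (\ref{P}), (\ref{Q}) below express that system through its potential; compare~\cite{XFP}. Our first-order system is of the kind attached by Boalch~\cite{Bo} to complete multipartite graphs, although we use no isomonodromy theory. Appendix A follows the pattern of the Kolchin--Ostrowski theorem~\cite{Ko} and reproves a classical fact about the Weber equation, see~\cite{Kov}.

The paper is arranged as follows. Section~\ref{s:int} writes the probability as a determinant, and section~\ref{s:res} states the results. The third-order system is derived in section~\ref{s:sys}. Section~\ref{s:ind} proves the independence theorem, from which section~\ref{s:compl} deduces completeness. Derivatives in the couplings are treated in section~\ref{s:coup}. The conclusions are followed by two appendices with technical proofs.

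\section{Matrix integral}\label{s:int}

List the endpoints of all the sets as $\xi_1,\dots,\xi_N$.\footnote{Our matrices and endpoints are $\sqrt2$ times those of~\cite{R1,R2}.} Put $\sigma_k=e^{2t_k}/(1+e^{2t_k})$. A comparison of covariances shows that the matrices $\sqrt{\sigma_k(1-\sigma_k)}\,M_k$ are the values at times $\sigma_k$ of a Hermitian Brownian bridge on $[0,1]$. We rescale $J_k$ accordingly. For an endpoint $\xi_i$ of $J_k$ let
\[
s_i=\sigma_k,\qquad x_i=\sqrt{s_i(1-s_i)}\,\xi_i,\qquad \gamma_i=\sqrt{s_i/(1-s_i)}=e^{t_k}.
\]
Introduce two more labels $a,b$, with $s_a=0$ and $s_b=1$, and let the bridge run from $x_aI$ to $x_bI$. We call all $N+2$ labels {\it nodes}. Node $i$ has time $s_i$ and position $x_i$, and $\prt_i=\prt/\prt x_i$. Sums run over nodes unless stated otherwise.

Let $e_i=1$ for a right endpoint and for $i=a$, and let $e_i=-1$ for a left endpoint. For $s_i<s_j$, let $G_{ij}$ be $e_i$ times the transition density from $(s_i,x_i)$ to $(s_j,x_j)$ of a scalar Brownian motion which is killed outside $J_k$ at each time $\sigma_k\in(s_i,s_j)$. Put $G_{ij}=0$ for $s_i\ge s_j$. Then
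\begin{equation}\label{G}
\prt_kG_{ij}=G_{ik}G_{kj}\quad(k\ne i,j),\qquad \sum_k\prt_kG_{ij}=0,\qquad \sum_ks_k\prt_kG_{ij}=(x_i-x_j)G_{ij}.
\end{equation}
The first formula is differentiation of an integral in its limit. The others are the translation and Galilean symmetries of the heat kernel.

The joint density of the eigenvalues is proportional to a product of $m+1$ determinants~\cite{EM,TW2}. The inner $m-1$ are made of heat kernels between consecutive times. The outer two are Vandermonde determinants with Gaussian factors. Equivalently, they are made of the derivatives $\prt_a^p$ and $\prt_b^q$, $0\le p,q<n$, of the heat kernels from $a$ and to $b$. By Andr\'eief's identity the integral over the sets $J_k$ is proportional to
\[
\tau_n=\det Z_0,\qquad Z_0=\big(\prt_a^p\prt_b^qG_{ab}\big)_{0\le p,q<n}.
\]
Without killing, $\tau_n$ is a constant times $e^{-n(x_b-x_a)^2/2}$. Changing $x_a,x_b$ adds a linear function of time to the bridge. Hence, with $T=\ln\PP$ and $\hat x_i=x_i-(1-s_i)x_a-s_ix_b$,
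\[
u:=\ln\tau_n=T(\hat x_1,\dots,\hat x_N)-\tfrac n2(x_b-x_a)^2+\text{const}.
\]

In all statements of results we set $x_a=x_b=0$ after differentiating. Then $\prt_a,\prt_b$ act on $T$ as
\[
\prt_a=-\sum_{i=1}^N(1-s_i)\prt_i,\qquad \prt_b=-\sum_{i=1}^Ns_i\prt_i,
\]
and the derivatives of $u$ which we need are
\begin{equation}\label{u}
u_i=\prt_iT,\qquad u_{ij}=\prt_i\prt_jT\quad(i\ne a,b),\qquad u_{ab}=n+\prt_a\prt_bT,\qquad u_{ijk}=\prt_i\prt_j\prt_kT.
\end{equation}
We take (\ref{u}) as notation for an arbitrary function $T(x_1,\dots,x_N)$. Identically in $T$,
\begin{equation}\label{mom}
\sum_{j\ne i}(s_j-s_i)u_{ij}=n_i,\qquad\text{where } n_a=n,\quad n_b=-n,\quad n_1=\dots=n_N=0.
\end{equation}

\section{Description of the results}\label{s:res}

The times are fixed until theorem~\ref{t:coup}. The system contains auxiliary functions $\Delta_{ijk}$, antisymmetric in three distinct nodes. We write $C_{ijk}=(\Delta_{ijk}-u_{ijk})/2$.

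\begin{theorem}\label{t:sys}
For every $n\ge1$ the function $T=\ln\PP$, together with suitable $\Delta_{ijk}$, satisfies the following system. For distinct nodes $i,j,k,l$,
\begin{gather}
\Delta_{ijk}^2=u_{ijk}^2+4u_{ij}u_{jk}u_{ki},\label{P}\\
u_{jl}\,C_{ijk}C_{ikl}=u_{ik}\,C_{ijl}C_{jkl}.\label{Q}
\end{gather}
For every endpoint $i$,
\begin{equation}\label{S}
\sum_{\{j,k\}\not\ni i}(s_j-s_k)\Delta_{ijk}=\sum_{k\ne i}(x_k-x_i)u_{ik}-u_i.
\end{equation}
For any two endpoints $i,j$ of the same matrix,
\begin{equation}\label{L}
\sum_{k\ne i,j}(s_k-s_i)\Delta_{ijk}=2(x_i-x_j)u_{ij}.
\end{equation}
\end{theorem}

For $N=1$, in the variable $\xi$, the system is the $\sigma$-form of Painlev\'e IV,
\[
(\xi T''-T')^2=(T''')^2+4(T'')^2(T''+n).
\]
In general put
\[
g=N+\sum_{k<l}N_kN_l,
\]
and attach to a solution the $2g$ functions
\begin{equation}\label{y}
y_{ij}=-C_{aij}/u_{aj},\qquad i,j\ne a,\quad s_i\ne s_j.
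\end{equation}
By a PDE we mean a complex polynomial in $x_1,\dots,x_N$ and the derivatives of $T$ of positive order. Its degree is its total degree. Our main result is the following.

\begin{theorem}\label{t:main}
{\rm(i)} For each $n\ge1$ there is a nonzero polynomial $S(x,y)$, of degree bounded in terms of $N$, with the following property. If $S(x^0,y^0)\ne0$, then near $x^0$ the system (\ref{P})--(\ref{L}) has exactly one analytic solution with $y(x^0)=y^0$ and $u_{ij}\neq0$ for all $i\ne j$, up to an additive constant in $T$. We call these solutions {\em generic}. On them the $\Delta_{ijk}$ are fixed rational functions of $x$ and the derivatives of $T$ of order at most three.

{\rm(ii)} For every $D$ there is $n_0=n_0(N,D)$ such that, for each $n\ge n_0$, a PDE of order and degree at most $D$ is satisfied by $\ln\PP$ if and only if it is satisfied by all generic solutions of (\ref{P})--(\ref{L}).
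\end{theorem}

Part (ii) assumes nothing about how the coefficients depend on $n$ or on the couplings. To count equations, call a PDE {\it universal} if its coefficients are polynomials in $n$ and $\ln\PP$ satisfies it for all large $n$. We shall see that the universal PDE form a prime ideal and hold for all $n\ge1$. Let $E_d$ be the number of independent universal PDE of order at most $d$. By this we mean the codimension, over $\C(n,x)$, of the variety they define in the space of derivatives of orders $1,\dots,d$.

\begin{theorem}\label{t:count}
One has $E_1=0$ and
\[
E_d=\binom{N+d}{d}-1-2g\qquad(d\ge3).
\]
With $r=\max(0,\,2\max_kN_k-N)$,
\begin{equation}\label{E2}
\sum_kN_k^2-\frac{N(N+1)}2\ \le\ E_2\ \le\ \max\Big(0,\frac{r^2-N}{2}\Big).
\end{equation}
In particular, $E_2$ equals the upper bound if $m\le2$ or $r^2\le N$.
\end{theorem}

For the largest eigenvalues all $N_k=1$, so $2g=m(m+1)$, $E_2=0$ and $E_3=m(m^2+5)/6$. For $m=2$ this confirms that third order is the lowest, as stated in~\cite{R1}. It also gives $E_3=3$, so the four final equations of~\cite[section 9]{R1} are not independent. For $m=1$, $N=2$ we get $E_2=1$ and $E_3=5$, the numbers found in~\cite{R2}. For $m=2$ in general, $E_2>0$ exactly when $(N_1-N_2)^2>N_1+N_2$.

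The next theorem shows that the restriction $n\ge n_0$ in theorem~\ref{t:main} is necessary. For a fixed $n$ only $g$ derivatives are independent, instead of $2g$.

\begin{theorem}\label{t:fixed}
Fix $n\ge1$. The $g$ functions $u_{ij}$ with $i,j\ne a$ and $s_i<s_j$ form a transcendence basis over $\C(x)$ of the field generated by all derivatives of $\ln\PP$.
\end{theorem}

Finally we let the couplings vary. For an endpoint $l$ and a node $k$ with $s_k\ne s_l$, define $W_{lk}$ by
\begin{equation}\label{W}
(s_l-s_k)W_{lk}=2(x_k-x_l)u_{kl}-\sum_{j\ne k,l}(s_j-s_k)\Delta_{klj}.
\end{equation}
For $m=N=2$ we return to the variables of (\ref{chain}). Subscripts on $T$ then denote derivatives in $\xi_1,\xi_2$, and a dot denotes $-c\,\prt_c$, where $c=c_1$. Let
\begin{gather*}
\A=\prt_{\xi_1}+c\,\prt_{\xi_2},\qquad \tA=c\,\prt_{\xi_1}+\prt_{\xi_2},\qquad F=cn+\A\tA T,\\
\Delta_a=(c\xi_2-\xi_1)T_{12}-\tA\dot T,\qquad \Delta_b=(c\xi_1-\xi_2)T_{12}-\A\dot T,\\
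\Delta_1=\Delta_a-c\Delta_b+c(T_1-\xi_1T_{11}-\xi_2T_{12}),\\
\Delta_2=\Delta_b-c\Delta_a+c(T_2-\xi_1T_{12}-\xi_2T_{22}),\\
X=T_{12}^2\,\big(\Delta_1^2-4F\,\A T_1\,\tA T_1\big)\big(\Delta_2^2-4F\,\A T_2\,\tA T_2\big),\\
Y=F^2\,\big(\Delta_a^2-4T_{12}\,\A T_1\,\A T_2\big)\big(\Delta_b^2-4T_{12}\,\tA T_1\,\tA T_2\big).
\end{gather*}

\begin{theorem}\label{t:coup}
{\rm(i)} If $\sigma$ is one of the times $\sigma_1,\dots,\sigma_m$, then $T=\ln\PP$ satisfies, at fixed $x$,
\begin{equation}\label{evol}
\prt_\sigma T=\frac18\sum_{l:\,s_l=\sigma}\ \sum_{k:\,s_k\ne\sigma}(s_k-\sigma)\,\frac{u_{llk}^2-W_{lk}^2}{u_{lk}}.
\end{equation}

{\rm(ii)} For $m=N=2$ it satisfies the second-order PDE
\begin{equation}\label{second}
\Big(X+Y-(T_{12}\Delta_1\Delta_2-F\Delta_a\Delta_b)^2\Big)^2=4XY.
\end{equation}
There is no nonzero universal PDE of first order in $\xi_1,\xi_2,c$.
\end{theorem}

For large $n$, repeated use of (\ref{evol}) and of the rational expressions for $\Delta_{ijk}$ removes the derivatives in the couplings from any equation. In this way theorem~\ref{t:main} also covers equations such as those of~\cite{AvM1,Wa}.

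\section{System of PDE from the determinant}\label{s:sys}

In this section $x_a,x_b$ are free. Let $Z$ be the matrix with rows $a_0,\dots,a_n,1,\dots,N$, columns $b_0,\dots,b_n,1,\dots,N$ and entries
\[
Z_{a_pb_q}=\prt_a^p\prt_b^qG_{ab},\qquad Z_{a_pj}=\prt_a^pG_{aj},\qquad Z_{ib_q}=\prt_b^qG_{ib},\qquad Z_{ij}=G_{ij}.
\]
Split it into blocks with upper left corner $Z_0$, and set
\[
Z=\begin{pmatrix}Z_0&Z_1\\Z_2&Z_3\end{pmatrix},\qquad
Z^\sharp=\begin{pmatrix}-Z_0^{-1}&Z_0^{-1}Z_1\\Z_2Z_0^{-1}&Z_3-Z_2Z_0^{-1}Z_1\end{pmatrix},
\]
\[
L=\begin{pmatrix}Z_0^{-1}&0\\-Z_2Z_0^{-1}&I\end{pmatrix},\qquad
R=\begin{pmatrix}Z_0^{-1}&-Z_0^{-1}Z_1\\0&I\end{pmatrix}.
\]
Then $dZ^\sharp=L\,dZ\,R$. The right block column of $LZ$ and the lower block row of $ZR$ coincide with those of $Z^\sharp$.

We assign a row and a column to each node. An endpoint has its own. The node $a$ has the row $a_n$ and the last column of the left block. The node $b$ has the last row of the upper block and the column $b_n$. Let $L_i$, $R_j$ and $\tilde\beta_{ij}$ be the corresponding row of $L$, column of $R$ and entry of $Z^\sharp$. Put $\beta_{ij}=\tilde\beta_{ij}$ if $i$ is an endpoint, and $\beta_{ij}=-\tilde\beta_{ij}$ if $i=a,b$.

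\begin{lemma}\label{l:beta}
One has $\prt_iu=-\beta_{ii}$, and $\prt_k\beta_{ij}=\beta_{ik}\beta_{kj}$ for $k\ne i,j$, where $i=j$ is allowed. For $i\ne j$,
\begin{equation}\label{sym}
\sum_k\prt_k\beta_{ij}=0,\qquad \sum_ks_k\prt_k\beta_{ij}=(x_i-x_j)\beta_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ne i,j$ be an endpoint. Outside row and column $k$ we have $\prt_kZ_{\mu\nu}=Z_{\mu k}Z_{k\nu}$ by (\ref{G}). The $k$-th components of $L_i$ and $R_j$ vanish. So $\prt_k\tilde\beta_{ij}=(L_iZ)_k(ZR_j)_k=\tilde\beta_{ik}\tilde\beta_{kj}$.

The derivative $\prt_a$ sends row $a_p$ of $Z$ to row $a_{p+1}$ and annihilates the endpoint rows. If $i,j\ne a$, then $L_i$ has zero $a_n$-component and $ZR_j$ vanishes in the upper block. Hence
\[
\prt_a\tilde\beta_{ij}=(L_i)_{a_{n-1}}(ZR_j)_{a_n}=-\tilde\beta_{ia}\tilde\beta_{aj}.
\]
The case of $\prt_b$ is symmetric. The same descriptions of $\prt_iZ$, inserted in $\prt_iu=\mathrm{Tr}(Z_0^{-1}\prt_iZ_0)$, give $\prt_iu=-\beta_{ii}$.

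For $i\ne j$, Cramer's rule gives $\beta_{ij}=\pm\tau_{ij}/\tau_n$. The minor $\tau_{ij}$ is obtained from $Z_0$ by adding the row of $i$ and the column of $j$. If $i=b$ one deletes the column $b_{n-1}$ instead of adding a row, and if $j=a$ one deletes the row $a_{n-1}$ instead of adding a column. By (\ref{G}), the operator $\sum s_k\prt_k$ multiplies each entry of $Z$ by the position of its row node minus the position of its column node. It also adds $p$ times row $a_{p-1}$ to row $a_p$, and $-q$ times column $b_{q-1}$ to column $b_q$. These additions do not contribute to the minors. This gives the second formula in (\ref{sym}), and the first is translation invariance.
\end{proof}

For distinct nodes it follows that
\begin{equation}\label{cyc}
u_{ij}=-\beta_{ij}\beta_{ji},\qquad u_{ijk}=-C_{ijk}-C_{ikj},\qquad \Delta_{ijk}=C_{ijk}-C_{ikj},\qquad C_{ijk}=\beta_{ij}\beta_{jk}\beta_{ki},
\end{equation}
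where the last two formulas are our choice of $\Delta$. Combining the two relations (\ref{sym}) gives
\begin{equation}\label{own}
\begin{aligned}
(s_i-s_j)\prt_i\beta_{ij}&=(x_i-x_j)\beta_{ij}-\sum_{k\ne i,j}(s_k-s_j)\beta_{ik}\beta_{kj},\\
(s_j-s_i)\prt_j\beta_{ij}&=(x_i-x_j)\beta_{ij}-\sum_{k\ne i,j}(s_k-s_i)\beta_{ik}\beta_{kj}.
\end{aligned}
\end{equation}
For two endpoints of the same matrix this is the algebraic relation
\begin{equation}\label{same}
(x_i-x_j)\beta_{ij}=\sum_k(s_k-s_i)\beta_{ik}\beta_{kj}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{t:sys}]
Equations (\ref{P}) and (\ref{Q}) are identities in the entries of $\beta$, by (\ref{cyc}). Equation (\ref{L}) follows from (\ref{same}) for $\beta_{ij}$ and $\beta_{ji}$.

To prove (\ref{S}), fix an endpoint $i$. Adjoin to $Z$ a copy of row $i$ with $x_i$ replaced by a new variable $\zeta$, and a copy of column $i$ with $x_i$ replaced by $\zeta'$. Their common entry is zero. Denote the new entries of $\beta$ by $\beta_{ik}(\zeta)$, $\beta_{ki}(\zeta')$ and $\beta_{ii}(\zeta,\zeta')$. The proof of lemma~\ref{l:beta} applies to them, with $\zeta,\zeta'$ regarded as positions at time $s_i$. So (\ref{same}) becomes
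\begin{equation}\label{CD}
(\zeta-\zeta')\beta_{ii}(\zeta,\zeta')=\sum_k(s_k-s_i)\beta_{ik}(\zeta)\beta_{ki}(\zeta').
\end{equation}
At $\zeta=\zeta'=x_i$ the chain rule gives
\begin{equation}\label{chainrule}
\prt_i\beta_{ik}=\prt_\zeta\beta_{ik}+\beta_{ii}\beta_{ik},\qquad \prt_i\beta_{ki}=\prt_{\zeta'}\beta_{ki}+\beta_{ii}\beta_{ki}.
\end{equation}
Differentiate (\ref{CD}) in $\zeta$ at this point. Since $\sum_k(s_k-s_i)\beta_{ik}\beta_{ki}=0$ by (\ref{mom}), we obtain
\[
-u_i=\beta_{ii}=\sum_{k\ne i}(s_k-s_i)\beta_{ki}\prt_i\beta_{ik}.
\]
Substitution of the first line of (\ref{own}) for each $k\ne i$ turns this into (\ref{S}).
\end{proof}

\section{Algebraic independence of the variables}\label{s:ind}

For the solution just constructed, which we call the {\it matrix solution}, the functions (\ref{y}) are
\[
y_{ij}=\beta_{ai}\beta_{ij}/\beta_{aj}.
\]
We check below that the denominators do not vanish identically. By (\ref{sym}) the $y_{ij}$ depend only on $\hat x_1,\dots,\hat x_N$.

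\begin{proposition}\label{p:ind}
For every $D$ there is $n_1(N,D)$ such that, for $n\ge n_1$, no nonzero polynomial in $(x,y)$ of degree at most $D$ vanishes identically on the matrix solution.
\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{l:G}
The functions $G_{ij}$, $s_i<s_j$, are algebraically independent over $\C(x_a,x_b,x_1,\dots,x_N)$.
\end{lemma}

\begin{proof}
Choose one interval of each $J_k$. Place the endpoints lying to the right of its interior near $\sigma_k(1-\sigma_k)$, and those lying to the left near $-\sigma_k(1-\sigma_k)$. Take $x_a,x_b$ near $0$. This defines an open set of positions. The region $|x|\le s(1-s)$ is strictly convex. So the segment joining two nodes passes through the interior of the chosen interval at every intermediate time $\sigma_k$.

Now multiply all positions by $\lambda\to\infty$. A Brownian bridge between two nodes then survives with probability tending to one. Hence
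\[
G_{ij}\sim \text{const}\cdot e^{-\lambda^2q_{ij}},\qquad q_{ij}=\frac{(x_i-x_j)^2}{2(s_j-s_i)}.
\]
The quadratic forms $q_{ij}$ are linearly independent. On a generic ray, therefore, different monomials in the $G_{ij}$ have different Gaussian rates, and nonzero polynomial coefficients stay nonzero. In any supposed relation one term would dominate all the others.
\end{proof}

Let $\He_p$ be the monic Hermite polynomials for the weight $e^{-\xi^2/2}$. Given numbers $c_{ij}=c_{ji}\in(0,1)$, put
\[
H_i=\frac{\He_n'(\xi_i)}{\He_n(\xi_i)},\qquad
\kappa_{ij}=\frac{n!}{\He_n(\xi_i)\He_n(\xi_j)}\sum_{p=0}^{n-1}c_{ij}^{\,n-1-p}\,\frac{\He_p(\xi_i)\He_p(\xi_j)}{p!}.
\]

\begin{lemma}\label{l:herm}
If $n$ is large in terms of $N$ and $D$, the functions $\xi_i$, $H_i$, $\kappa_{ij}$ $(i<j)$ satisfy no nonzero polynomial relation of degree at most $D$.
\end{lemma}

\noindent For the proof see Appendix A.

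\begin{proof}[Proof of proposition~\ref{p:ind}]
By (\ref{G}), formulas (\ref{own}) hold with $G$ in place of $\beta$. So the entries of $Z$ are polynomials in the positions and the $G_{ij}$. By lemma~\ref{l:G}, a relation $f(\hat x,y)=0$ remains true when the $G_{ij}$ are treated as independent variables. In this identity set $x_a=x_b=0$, replace $G_{ij}$ by $\eps G_{ij}$ whenever $i$ is an endpoint, and let $\eps\to0$.

The quadratic terms in the formulas for $\prt_aG_{aj}$ and $\prt_bG_{ib}$ carry an extra factor $\eps$. To leading order, $\prt_a$ and $\prt_b$ thus act as they do on free heat kernels. The exponential generating functions of $Z_{a_pb_q}$, $Z_{a_pj}$ and $Z_{ib_q}/\eps$, in variables $\alpha,\alpha'$, tend to
\[
G_{ab}\,e^{-(\alpha-\alpha')^2/2},\qquad G_{aj}\,e^{(\alpha x_j-\alpha^2/2)/s_j},\qquad G_{ib}\,e^{(\alpha'x_i-\alpha'^2/2)/(1-s_i)}.
\]
Multiplications by $e^{\alpha^2/2}$ and by $e^{\alpha'^2/2}$ are unitriangular row and column operations, which preserve $\tau_n$ and the $\tau_{ij}$. After them the limiting entries are
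\[
p!\,\delta_{pq}G_{ab},\qquad \gamma_j^{-p}\He_p(\xi_j)G_{aj},\qquad \gamma_i^{\,q}\He_q(\xi_i)G_{ib}.
\]
The limit of $Z_0$ is now diagonal, so the limit of $\beta$ can be read off. In particular $\beta_{aj}$ and $\beta_{ja}$ are not identically zero. For endpoints $i,j$ we find
\begin{equation}\label{lim}
y_{bi}\to-\gamma_iH_i,\qquad
\frac{y_{ib}}\eps\to z_i:=\frac{\He_n(\xi_i)^2G_{ai}G_{ib}}{n!\,G_{ab}},\qquad
\frac{y_{ij}}\eps\to-c_{ij}z_i\kappa_{ij}\quad(s_i>s_j),
\end{equation}
where $c_{ij}=\gamma_j/\gamma_i$. For $s_i<s_j$ the limit $z_{ij}$ of $y_{ij}/\eps$ is a nonconstant affine function of $G_{ij}$, whose coefficients involve only $x$ and the variables $G_{ak}$, $G_{kb}$. Hence the $z_i$ and $z_{ij}$ are algebraically independent over $\C(x)$.

Give $y_{ij}$ weight one if $i$ is an endpoint, and give $y_{bi}$ and $x_i$ weight zero. If $f\ne0$, its part of lowest weight vanishes at the limits just computed. The substitution (\ref{lim}) is birational, so this part becomes a nonzero polynomial in $\xi,H,\kappa,z$. Its coefficients with respect to the variables $z$ are relations of degree at most $D$ among $\xi,H,\kappa$. For large $n$ this contradicts lemma~\ref{l:herm}.
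\end{proof}

\begin{proof}[Proof of theorem~\ref{t:fixed}]
The functions in the theorem are the products $-y_{ij}y_{ji}$. By (\ref{lim}), their leading terms are $\gamma_iH_iz_i$ and $c_{ij}\kappa_{ij}z_jz_{ij}$ with $s_i<s_j$. These are algebraically independent over $\C(x)$ for every $n\ge1$, and hence so are the functions.

On the other hand, for nonzero constants $\lambda_i$ the substitution $G_{ij}\mapsto\lambda_iG_{ij}/\lambda_j$ commutes with all derivatives and multiplies $\tau_n$ by a constant. So it fixes the derivatives of $u$. Its invariants are rational functions of the positions and of the $g$ quantities $G_{ai}G_{ij}/G_{aj}$ with $0<s_i<s_j$. Any $g+1$ derivatives of $T$ are therefore dependent over $\C(x_a,x_b,\hat x)$. Since they are functions of $\hat x$ alone, they are dependent over $\C(\hat x)$.
\end{proof}

\section{The complete set of PDE}\label{s:compl}

From now on $x_a=x_b=0$. Regard $n$ and the $y_{ij}$ as independent variables. Let $\Rg$ be the ring $\C[n,x,y]$ with the differences $x_i-x_j$ inverted for endpoints $i\ne j$ of the same matrix. Define off-diagonal entries $\beta_{ij}\in\Rg$ by
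\begin{equation}\label{gauge}
\beta_{ai}=1,\qquad \beta_{ij}=y_{ij}\quad(i,j\ne a,\ s_i\ne s_j),\qquad s_i\beta_{ia}=n_i+\sum_{j\ne a,\ s_j\ne s_i}(s_j-s_i)y_{ij}y_{ji},
\end{equation}
and by (\ref{same}) when $s_i=s_j$. Let $U_{ij},U_{ijk},\Delta_{ijk}\in\Rg$ be the expressions (\ref{cyc}) for $u_{ij},u_{ijk},\Delta_{ijk}$. Let $U_i\in\Rg$ be the value of $u_i$ then prescribed by (\ref{S}).

By (\ref{mom}), on the matrix solution this $\beta$ is a conjugate of the one in section~\ref{s:sys} by a diagonal matrix. Lemma~\ref{l:beta} and (\ref{own}) express $\prt_ly_{ij}$ through $\beta$ in a way that is invariant under such conjugation. Thus the matrix solution satisfies a first-order system
\begin{equation}\label{V}
\prt_ly=V_l(x,y)
\end{equation}
with components in $\Rg$. Let $\D_l$ be the corresponding derivations of $\Rg$. By proposition~\ref{p:ind}, an element of $\Rg$ that vanishes on the matrix solution for infinitely many $n$ is zero. Consequently the following identities hold in $\Rg$, for distinct indices:
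\begin{equation}\label{ident}
[\D_k,\D_l]=0,\qquad \D_jU_i=U_{ij},\qquad \D_kU_{ij}=U_{ijk},\qquad \sum_{j\ne a}s_jU_{aj}=n.
\end{equation}

We need two rank computations. Fix $n\ge1$, write $w_i=y_{bi}$ and $z_i=y_{ib}$, and use the weights of section~\ref{s:ind}. Every term of $U_i$, $U_{ij}$, $U_{ijk}$ or $\Delta_{ijk}$ has weight at least the number of endpoints among the indices. Up to terms of higher weight,
\begin{equation}\label{lead}
\begin{gathered}
\beta_{ba}=-n,\qquad \beta_{ia}=\frac{z_iw_i}{\gamma_i^2},\qquad \beta_{ij}=\frac{(1-s_i)z_i(w_j-w_i)}{x_i-x_j}\quad(s_i=s_j),\\
U_{abi}=z_i\Big(n-\frac{w_i^2}{\gamma_i^2}\Big),\qquad \Delta_{abi}=z_i\Big(n+\frac{w_i^2}{\gamma_i^2}\Big),\qquad U_i=\Delta_{abi}-x_i(U_{ia}+U_{ib}).
\end{gathered}
\end{equation}
In particular, every $U_{ij}$ and every $U_{aij}$ has a nonzero part of the minimal weight. Also, to leading order, the Jacobian of $(U_i,U_{ib})$ with respect to $(z_i,w_i)$ is $\pm U_{abi}$.

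\begin{lemma}\label{l:rigid}
Let $v^l\in\C^{2g}$ be vectors, one for each node, with $\sum v^l=\sum s_lv^l=0$. Let $\delta_l$ denote the derivative in $y$ along $v^l$. At a generic point $(x,y)$ the linear equations
\begin{equation}\label{lin}
\delta_lU_i=0,\qquad \delta_lU_{ij}=0\quad(s_i\ne s_j),\qquad \delta_lU_{ijk}=\delta_kU_{ijl}\quad(i,j,k,l\text{ distinct})
\end{equation}
imply $v=0$.
\end{lemma}

\begin{proof}
It suffices to find one such point. Take $z_i=1$ and $w_i^2=-n\gamma_i^2$, with the other coordinates generic. Multiply all coordinates of weight one, and the corresponding components of the $v^l$, by a small $\eps$. We suppose that the unscaled $v$ has norm one and show that all its components are $O(\eps)$.

Here $U_{abi}=2n\eps+O(\eps^2)$. So $\delta_lU_i=\delta_lU_{ib}=0$ show that the $(z_i,w_i)$-components are $O(\eps)$.

The last formula in (\ref{lead}) and (\ref{lin}) give $\delta_l\Delta_{abi}=O(\eps^2)$. By (\ref{P}) and (\ref{lin}),
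\[
U_{abi}\,\delta_lU_{abi}=\Delta_{abi}\,\delta_l\Delta_{abi}.
\]
Our choice of $w_i$ makes $\Delta_{abi}=O(\eps^2)$. Hence $\delta_lU_{abi}=O(\eps^3)$.

Let $i,j$ be endpoints with $s_i\ne s_j$, and let $l$ be any further endpoint. Then
\[
\delta_bU_{aij}=\delta_aU_{bij}=\delta_jU_{abi}=O(\eps^3),\qquad \delta_lU_{aij}=\delta_aU_{ijl}=O(\eps^3).
\]
The weight-two parts of $U_{aij}$ and $U_{bij}$ are nonzero linear forms in $(y_{ij},y_{ji})$. At generic values, each has a nonzero Jacobian with $U_{ij}=-y_{ij}y_{ji}$. So the $(y_{ij},y_{ji})$-components of $v^k$ are $O(\eps)$ for every node $k\ne i,j$. Since $s_i\ne s_j$, the two linear relations among the $v^k$ give the same for $k=i,j$.
\end{proof}

Reversing the cycle $(i,j,k,l)$ in (\ref{Q}) changes the sign of $\Delta$. Hence the parts of (\ref{Q}) that are even and odd in $\Delta$ hold separately. The odd part is
\begin{equation}\label{odd}
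u_{jl}(u_{ijk}\Delta_{ikl}+u_{ikl}\Delta_{ijk})=u_{ik}(u_{ijl}\Delta_{jkl}+u_{jkl}\Delta_{ijl}).
\end{equation}

\begin{lemma}\label{l:elim}
Regard (\ref{S}) and (\ref{odd}) as a linear system for the $\Delta_{ijk}$, with coefficients $u=U(x,y)$. At a generic point it has full column rank.
\end{lemma}

\begin{proof}
Take a generic point and multiply its coordinates of weight one by $\eps$. Multiply each unknown by $\eps$ raised to the number of endpoints among its indices. Consider the limit of the homogeneous system as $\eps\to0$, each equation being divided by the appropriate power of $\eps$. Equation (\ref{S}) gives $\Delta_{abi}=0$. Equation (\ref{odd}) for $(a,b,i,j)$ and $(a,b,j,i)$ then gives
\[
u_{bj}u_{abi}\Delta_{aij}=u_{ai}u_{abj}\Delta_{bij},\qquad u_{bi}u_{abj}\Delta_{aij}=u_{aj}u_{abi}\Delta_{bij}.
\]
The determinant is nonzero, because by (\ref{lead}) the limit of $u_{abi}^2/(u_{ai}u_{bi})$ is a nonconstant function of $w_i$ alone. So $\Delta_{aij}=\Delta_{bij}=0$. Finally (\ref{odd}) for $(a,i,j,k)$ gives $u_{aj}u_{aik}\Delta_{ijk}=0$, with a nonzero coefficient.
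\end{proof}

\begin{proof}[Proof of theorem~\ref{t:main}]
Let $S$ be the product of the inverted differences $x_i-x_j$, the numerators of all $U_{ij}$, and the numerators of one nonzero maximal minor from each of lemmas~\ref{l:rigid} and~\ref{l:elim}. Its degree is bounded in terms of $N$.

{\it Existence.} By (\ref{ident}) and the Frobenius theorem, (\ref{V}) has a unique solution through $(x^0,y^0)$. On it the form $\sum_{i=1}^NU_i\,dx_i$ is closed. Let $T$ be a primitive. Then $u_i=U_i$, $u_{ij}=U_{ij}$ and $u_{ijk}=U_{ijk}$ by (\ref{ident}) and (\ref{mom}). Equations (\ref{P})--(\ref{y}) now hold by the construction of these elements.

{\it Uniqueness.} Take any solution of (\ref{P})--(\ref{L}) with all $u_{ij}\ne0$. Put
\[
\beta_{ai}=1,\qquad \beta_{ia}=-u_{ai},\qquad \beta_{ij}=-C_{aij}/u_{aj}\qquad(i,j\ne a).
\]
Equation (\ref{P}) says that $C_{aij}C_{aji}=-u_{ai}u_{aj}u_{ij}$, so $\beta_{ij}\beta_{ji}=-u_{ij}$. Equation (\ref{Q}) for $(a,i,j,k)$ gives $C_{ijk}=\beta_{ij}\beta_{jk}\beta_{ki}$. Thus (\ref{cyc}) holds, and (\ref{mom}) gives (\ref{gauge}). For $s_i=s_j$ we have $\sum_k(s_k-s_i)u_{ijk}=0$ identically in $T$, and together with (\ref{L}) this gives (\ref{same}). Using also (\ref{S}), we conclude that $u_i,u_{ij},u_{ijk}$ are the values of $U_i,U_{ij},U_{ijk}$ at $(x,y(x))$.

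Set $v^l=\prt_ly-V_l(x,y)$. For $f\in\Rg$ we have $\delta_lf=\prt_l[f(x,y(x))]-\D_lf$. By (\ref{ident}), equations (\ref{lin}) hold whenever $l$ differs from the other indices. The remaining cases of the first two equations follow from $\sum v^l=\sum s_lv^l=0$. By lemma~\ref{l:rigid}, $v=0$ wherever $S\neq0$. So $y$ solves (\ref{V}), which proves uniqueness. Lemma~\ref{l:elim} and Cramer's rule give the rational expressions for $\Delta$.

{\it Part (ii).} In a PDE replace each derivative $\prt_{i_1}\cdots\prt_{i_d}T$ by $\D_{i_1}\cdots\D_{i_{d-1}}U_{i_d}$, and clear denominators. The result is a polynomial $f(x,y)$ whose degree is bounded in terms of $N$ and $D$. By part (i), the PDE holds for all generic solutions if and only if $f=0$. It holds for $\ln\PP$ if and only if $f$ vanishes on the matrix solution. For large $n$ the two conditions are equivalent by proposition~\ref{p:ind}.
\end{proof}

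Proposition~\ref{p:ind} applies to $S$ as well. So for large $n$ the matrix solution is itself generic near almost every point.

\begin{proof}[Proof of theorem~\ref{t:count}]
By proposition~\ref{p:ind}, the universal PDE are the kernel of the substitution into $\Rg$ just described. Hence they form a prime ideal and hold for every $n\ge1$. The number $E_d$ equals the number $\binom{N+d}{d}-1$ of derivatives, minus the transcendence degree of their images over $\C(n,x)$.

This degree is at most $2g$. For $d\ge3$ it equals $2g$, since by (\ref{P}) and (\ref{y}) the $y_{ij}$ are algebraic over the derivatives of order at most three. For $d=1$ it equals $N$, since the leading part of $U_i$ is a nonconstant function of its own pair $(z_i,w_i)$. For $d=2$ the bound $2g$ gives the left inequality in (\ref{E2}). The right inequality is proved in Appendix B. If $m\le2$, the left-hand side of (\ref{E2}) equals $(r^2-N)/2$. Since $E_2\ge0$, the last assertion follows.
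\end{proof}

\section{PDE with derivatives in the couplings}\label{s:coup}

Here we prove theorem~\ref{t:coup}. Suppose that $f$ solves the forward heat equation in $\sigma$ and $h$ the backward one. Then
\[
\prt_\sigma\int_Jfh=\frac12\sum_le_l\,(f'h-fh')(x_l),
\]
where the sum is over the endpoints of $J$. Therefore, for a row $\mu$ and a column $\nu$ whose times differ from $\sigma$,
\[
\prt_\sigma Z_{\mu\nu}=\frac12\sum_{l:\,s_l=\sigma}\big(\prt_lZ_{\mu l}\cdot Z_{l\nu}-Z_{\mu l}\,\prt_lZ_{l\nu}\big).
\]
Insert this in $\prt_\sigma u=\mathrm{Tr}(Z_0^{-1}\prt_\sigma Z_0)$ and in $\prt_\sigma\beta_{kk}=L_k\,\prt_\sigma Z\,R_k$, where $k$ is an endpoint with $s_k\ne\sigma$. With (\ref{chainrule}) this gives
\begin{gather}
\prt_\sigma T=\frac12\sum_{l:\,s_l=\sigma}(\prt_\zeta-\prt_{\zeta'})\beta_{ll}(\zeta,\zeta')\Big|_{\zeta=\zeta'=x_l},\label{t0}\\
\prt_\sigma u_k=\frac12\sum_{l:\,s_l=\sigma}W_{lk},\qquad W_{lk}=\beta_{kl}\prt_l\beta_{lk}-\beta_{lk}\prt_l\beta_{kl}.\label{t1}
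\end{gather}
By (\ref{own}), this expression for $W_{lk}$ agrees with (\ref{W}), also for $k=a,b$.

Apply $\prt_\zeta\prt_{\zeta'}$ to (\ref{CD}) and use (\ref{chainrule}). The terms containing $\beta_{ll}$ cancel by (\ref{mom}) and its derivative. Thus (\ref{t0}) becomes
\[
\prt_\sigma T=-\frac12\sum_{l:\,s_l=\sigma}\sum_k(s_k-\sigma)\,\prt_l\beta_{lk}\,\prt_l\beta_{kl}.
\]
Since $u_{llk}^2-W_{lk}^2=-4u_{lk}\,\prt_l\beta_{lk}\,\prt_l\beta_{kl}$, this is (\ref{evol}).

Now let $m=N=2$. Replace $\prt_1,\prt_2,\prt_a,\prt_b$ by their multiples
\[
\prt_{\xi_1},\qquad \prt_{\xi_2},\qquad e^{t_1}\prt_a=-\A,\qquad e^{-t_2}\prt_b=-\tA,
\]
and rescale $\Delta_{ijk}$ in the same way as $u_{ijk}$. Equations (\ref{P}) and (\ref{Q}) keep their form, and $u_{ab}$ becomes $F$. Denote $\Delta_{ab1},\Delta_{ab2},\Delta_{a12},\Delta_{b12}$ by $\Delta_1,\Delta_2,\Delta_a,\Delta_b$. We have $2s_l(1-s_l)\prt_{\sigma_l}=\prt_{t_l}-(1-2s_l)\xi_l\prt_{\xi_l}$. So the two equations (\ref{t1}), with (\ref{W}), read
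\begin{align*}
\Delta_b-c\Delta_a&=\big(2c\xi_1-(1+c^2)\xi_2\big)T_{12}-(1-c^2)\dot T_1,\\
\Delta_a-c\Delta_b&=\big(2c\xi_2-(1+c^2)\xi_1\big)T_{12}-(1-c^2)\dot T_2.
\end{align*}
Their solution is the pair $\Delta_a,\Delta_b$ of section~\ref{s:res}. The two equations (\ref{S}) give the stated $\Delta_1,\Delta_2$.

The even part of (\ref{Q}) for $(a,1,b,2)$ is
\[
T_{12}\,\prt_{\xi_1}F\,\prt_{\xi_2}F-F\,\A T_{12}\,\tA T_{12}=T_{12}\Delta_1\Delta_2-F\Delta_a\Delta_b.
\]
By (\ref{P}), the squares of the two terms on the left are $X$ and $Y$. Squaring twice gives (\ref{second}).

This equation is not an identity. The four $\Delta$'s can be prescribed freely by choosing $T_1,T_2,\dot T_1,\dot T_2$. If only $\Delta_1$ is nonzero, the two sides of (\ref{second}) differ by $(X-Y)^2$, which is generically nonzero.

Finally, suppose that there is a universal PDE of first order. Since $E_1=0$, it makes $\dot T$ algebraic over $\C(n,c,\xi,T_1,T_2)$, modulo universal equations. By differentiation, $\dot T_1$ and $\dot T_2$ are then algebraic over the five endpoint derivatives of orders one and two. So are the four $\Delta$'s, and by (\ref{P}) and (\ref{y}) so are the six $y_{ij}$. This contradicts proposition~\ref{p:ind} and completes the proof.

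\section{Conclusions}

For a chain of coupled Gaussian matrices, the third-order system (\ref{P})--(\ref{L}) accounts for every PDE whose order and degree do not grow with the matrix size. Its general solution depends on $2g$ constants besides the additive one. The derivatives of the gap probability for a single size $n$ fill only $g$ of these dimensions. All sizes together fill all $2g$, and this is why no further universal equations exist.

Two points remain open. The number $E_2$ is only bounded when $m\ge3$ and one matrix carries more than $(N+\sqrt N)/2$ of the endpoints. Also, our proof gives no explicit value of $n_0(N,D)$.

\section*{Appendix A}

We prove lemma~\ref{l:herm}. Here $\prt_i=\prt/\prt\xi_i$. The relations $\He_p'=p\He_{p-1}$ and $\He_{p+1}=\xi\He_p-\He_p'$ give
\begin{gather}
\prt_iH_i=\xi_iH_i-n-H_i^2,\label{ric}\\
\big(\xi_i-H_i-\prt_i-c_{ij}(H_j+\prt_j)\big)\kappa_{ij}=H_j,\label{kap}
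\end{gather}
and also (\ref{kap}) with $i$ and $j$ exchanged. Since $c_{ij}^2\ne1$, the last two equations can be solved for the derivatives:
\begin{equation}\label{aff}
d\kappa_{ij}=\lambda_{ij}\kappa_{ij}+\mu_{ij}.
\end{equation}
Here $\lambda_{ij}$ and $\mu_{ij}$ are combinations of $d\xi_i,d\xi_j$ whose coefficients are polynomials in $\xi_i,\xi_j,H_i,H_j$. The term $\xi_j\,d\xi_i$ occurs in $\lambda_{ij}$ with the nonzero coefficient $-c_{ij}/(1-c_{ij}^2)$. It does not occur for any other pair.

Suppose that the lemma fails for infinitely many $n$, with some choice of the $c_{ij}$ for each. Take the ultraproduct of copies of the differential field $\C(\xi)$ along a nonprincipal ultrafilter on this set of $n$. It contains the ultrapower $\mathcal C$ of $\C$ as a field of constants. The classes of our functions satisfy (\ref{ric})--(\ref{aff}), where now $n\in\mathcal C\setminus\mathbb Z$ and $c_{ij}\in\mathcal C\setminus\{0,\pm1\}$. The degrees of the relations are bounded, so these classes are algebraically dependent over $\mathcal C$. We show in four steps that they are not.

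\medskip\noindent{\it Step 1. The $\xi_i,H_i$ are algebraically independent over $\mathcal C$.} For an ordinary $n$ the function $H_i$ has $n$ distinct poles. The leading coefficient of any polynomial equation for $H_i$ over $\C[\xi_i]$ vanishes at all of them. So the monomials $\xi_i^pH_i^q$ with $p<n$ are linearly independent. Their products over different $i$ are then independent too, and the claim follows.

\medskip\noindent{\it Step 2. No irreducible $f\in\mathcal C[\xi,H]$ divides all its derivatives $\prt_if$.} Choose $i$ such that $f$ involves $\xi_i$ or $H_i$. If it does not involve $H_i$, then $\prt_if$ is nonzero and has lower degree. Otherwise embed in $\C$ the field generated over $\mathbb Q$ by $n$, the coefficients of $f$ and the other variables. If $f$ divided $\prt_if$, a root of $f$ would be an algebraic solution $H$ of (\ref{ric}) with $n\in\C\setminus\mathbb Z$.

Every solution of (\ref{ric}) is $\psi'/\psi$, where $\psi$ is an entire solution of $\psi''-\xi\psi'+n\psi=0$. So $H$ would be rational, with all its finite residues equal to $1$. At infinity, (\ref{ric}) forces $H=n/\xi+O(\xi^{-2})$ or $H=\xi-(n+1)/\xi+O(\xi^{-2})$. In both cases $n$ would be an integer.

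Step 2 has two consequences for the field $K=\mathcal C(\xi,H)$. A nonzero element with polynomial logarithmic derivatives lies in $\mathcal C$. A solution of (\ref{aff}) in $K$ has no poles, so it is a polynomial.

\medskip\noindent{\it Step 3. Equation (\ref{aff}) has no solution in $K$.} Take $(i,j)=(1,2)$ and $c=c_{12}$, and let a polynomial solution have degree $d$ in $H_1$. The coefficient of $H_1^{d+1}$ in (\ref{kap}) gives $d=1$. The same holds for $H_2$. So the solution is $f_0+f_1H_1+f_2H_2+f_3H_1H_2$, with coefficients free of $H_1,H_2$. Let $\prt=\prt_1+c\,\prt_2$. The coefficients of $1$, $H_1H_2$ and $H_2$ in (\ref{kap}) give
\begin{gather*}
\xi_1f_0-\prt f_0=-n(f_1+cf_2),\qquad c\xi_2f_3+\prt f_3=-(cf_1+f_2),\\
(\xi_1-c\xi_2)f_2-\prt f_2+nf_3-cf_0=1.
\end{gather*}
If $f_1=f_2=0$, then $f_0=f_3=0$ and the last equation fails. Otherwise, by symmetry, we may assume $\deg f_2\ge\deg f_1$, with degrees taken in $\xi_1,\xi_2$. By the first two equations, $f_0$ and $f_3$ have lower degree than $f_2$. The left-hand side of the last equation then has degree $\deg f_2+1>0$, which is impossible.

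\medskip\noindent{\it Step 4. The $\kappa_{ij}$ are algebraically independent over $K$.} Otherwise one of them, $\kappa$, is algebraic over $K(\kappa_1,\dots,\kappa_p)$, where $\kappa_1,\dots,\kappa_p$ are some of the others and are independent over $K$. The average $f$ of the conjugates of $\kappa$ lies in this field. It solves the same equation as $\kappa$, namely $df=\lambda f+\mu$.

View $f$ as a rational function of $\kappa_p$. By (\ref{aff}), the derivations preserve both the polynomials in $\kappa_p$ and the functions vanishing at $\kappa_p=\infty$. So we may replace $f$ by its polynomial part. If this has degree $d_p\ge1$, its leading coefficient has logarithmic differential $\lambda-d_p\lambda_p$. Now take leading coefficients at infinity in $\kappa_{p-1},\dots,\kappa_1$ in turn. This gives a nonzero element of $K$ with logarithmic differential $\lambda-\sum_q d_q\lambda_q$, where the $d_q$ are integers. By step 2 this element is constant, so $\lambda=\sum_q d_q\lambda_q$. The term $\xi_j\,d\xi_i$ of $\lambda$ makes that impossible.

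Hence $d_p=0$, and there is a solution in $K(\kappa_1,\dots,\kappa_{p-1})$. Repeating the argument gives a solution in $K$, contrary to step 3. This proves the lemma.

\section*{Appendix B}

We prove the upper bound in (\ref{E2}). As coordinates for the derivatives of orders one and two we take the $N$ functions $U_i$, the $g$ functions $U_{ij}=-y_{ij}y_{ji}$, and the $h=\sum_k\binom{N_k}2$ functions $U_{ij}$ with $s_i=s_j$. Then $E_2$ is $N+g+h$ minus the generic rank of their differentials in $y$. We bound this rank from below by passing to limits, in which it can only drop.

Take $z_i=\eps$, and replace $y_{ij}$ by $\eps y_{ij}$ for endpoints $i,j$. The $g$ products have independent differentials. Their common kernel consists of the variations
\[
\delta\ln w_i=-\delta\ln z_i=\eps\theta_i,\qquad \delta\ln y_{ij}=\phi_{ij}=-\phi_{ji}.
\]
These variations fix all $\beta_{ia}$. In the sums below, $k$ runs over the endpoints with $s_k\ne s_i$. By (\ref{S}),
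\[
\delta U_i=\delta\Delta_{abi}+\sum_k\big((1-s_k)\delta\Delta_{bik}-s_k\delta\Delta_{aik}\big)+O(\eps^3).
\]
In the limit, the $N$ equations $\delta U_i=0$ therefore determine $\theta$:
\begin{equation}\label{theta}
\Big(n-\frac{w_i^2}{\gamma_i^2}\Big)\theta_i=\sum_k\phi_{ik}\Big[(1-s_k)(w_iy_{ik}+w_ky_{ki})-s_k\Big(\frac{w_ky_{ik}}{\gamma_k^2}+\frac{w_iy_{ki}}{\gamma_i^2}\Big)\Big].
\end{equation}
For $s_i=s_j=s$, formulas (\ref{same}) and (\ref{lead}) show that $\eps^{-3}\delta U_{ij}$ tends to a nonzero multiple of
\[
\Lambda_{ij}=(1-s)(w_i+w_j)(\theta_j-\theta_i)+\sum_k(s_k-s)(\phi_{ik}-\phi_{jk})(y_{ik}y_{kj}+y_{jk}y_{ki}).
\]
With (\ref{theta}), the $\Lambda_{ij}$ are $h$ linear forms in $\phi$, and $E_2\le h-\operatorname{rank}\Lambda$.

Match the endpoints in pairs $\{i,i^*\}$ with $s_i\ne s_{i^*}$, using as many pairs as possible. If $r\le1$, at most one endpoint stays unmatched. If $r\ge2$, there are $(N-r)/2$ pairs, each with one member in the set with the most endpoints, and $r$ endpoints of that set stay unmatched. Put $y_{ii^*}=y_{i^*i}=\rho\,Y_i$, with generic $Y_i=Y_{i^*}$. Divide by $\rho$ every $\Lambda_{ij}$ that has a matched index, and let $\rho\to\infty$. We show that the limiting equations $\Lambda_{ij}=0$ can be solved for distinct unknowns in terms of the $\phi_{ii^*}$.

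Suppose first that $i$ and $j$ are both matched. Apart from terms in $\phi_{ii^*}$ and $\phi_{jj^*}$, the limit of $\Lambda_{ij}/\rho$ is
\[
-(s_{i^*}-s)Y_iP+(s_{j^*}-s)Y_jQ,\qquad P=\phi_{ji^*}(y_{ji^*}+y_{i^*j}),\quad Q=\phi_{ij^*}(y_{ij^*}+y_{j^*i}).
\]
These two pairs give a second form only if $s_{i^*}=s_{j^*}$. Its corresponding part is proportional to $Y_jP-Y_iQ$. The two are independent because $Y_i^2\ne Y_j^2$.

Suppose next that $i$ is matched with $k=i^*$ and that $j$ is unmatched. The bracket in (\ref{theta}) equals $\rho Y_iw_i(s-s_k)/s$. So the limiting equation is
\begin{equation}\label{phi}
\phi_{jk}=\phi_{ik}\Big(1+\frac{\ell_j}{y_{jk}+y_{kj}}\Big),\qquad \ell_j=\frac{w_i(w_i+w_j)}{n\gamma_i^2-w_i^2}\ne0.
\end{equation}
Thus all forms with a matched index are independent. For $r\le1$ there are no other forms, and $E_2=0$.

For $r\ge2$ there remain the $\binom r2$ forms $\Lambda_{jj'}$ with both indices unmatched. They do not contain $\rho$. After the substitution (\ref{phi}) they become
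\[
\Lambda_{jj'}=\sum_{\text{pairs }\{i,k\}}\phi_{ik}\,\omega^k_{jj'},\qquad \omega^k\in\C^{\binom r2}.
\]
For a given pair write $y_{jk}=p_j+q_j$ and $y_{kj}=p_j-q_j$. Fix generic $p_j$ and $w$. Then $\omega^k$ depends only on the parameters $q_j$ of this pair, and
\[
y_{jk}y_{kj'}+y_{j'k}y_{kj}=2(p_jp_{j'}-q_jq_{j'}).
\]
The monomial $q_jq_{j'}$ occurs in $\omega^k_{jj'}$ with the nonzero coefficient $-(s_k-s)(\ell_j/p_j-\ell_{j'}/p_{j'})$, and it occurs in no other component. So the values of $\omega^k$ span $\C^{\binom r2}$ as the $q_j$ vary.

The parameters of different pairs are independent. Choosing them one pair at a time, we reach rank $\min\big(\binom r2,\frac{N-r}2\big)$ for the remaining forms. Therefore
\[
E_2\le\max\Big(0,\binom r2-\frac{N-r}2\Big)=\max\Big(0,\frac{r^2-N}2\Big),
\]
which ends the proof of theorem~\ref{t:count}.

\end{document}
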